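\documentclass[onecolumn,11pt,a4paper,aps,pra,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\customsec}[1]{\medskip\textbf{\textit{#1}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A sharp temperature threshold for the hardness of boson sampling\\ with self-generated squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photons coupled to a Bose--Einstein condensate in a multimode cavity are squeezed in equilibrium, and their counting statistics has been proposed as a source of \#P-hardness. We prove this hardness and find the temperature at which it ends. We take many copies of a stable quadratic atom--photon Hamiltonian, add sufficiently detuned idle modes, and count photons in an arbitrary mode basis. At and above an explicit temperature $T_c$, the counts can be sampled classically to exponential precision. At every temperature below $T_c$, even a crude multiplicative approximation of their probabilities is \#P-hard in the worst case, and such a sampler would collapse the polynomial hierarchy. Temperature, detunings, couplings and connectivity are independent of the system size. For real mode functions, any nonzero coupling gives $T_c>0$. These results follow from a general dichotomy: Gaussian boson sampling with copies of a fixed zero-mean state and cold idle modes is hard as soon as that state has no nonnegative Glauber--Sudarshan $P$ function, however lossy or mixed it is.
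\end{abstract}
\maketitle

\customsec{Locating the border of computational hardness in boson sampling}
requires a classical algorithm on one side and a hardness proof on the other. For ideal single-photon or squeezed inputs, exact sampling is hard unless the polynomial hierarchy collapses \cite{AA,Hamilton}. For light with a nonnegative Glauber--Sudarshan $P$ function it is easy \cite{RLR,RRC}. Realistic squeezed light lies between these cases, since it is mixed but has a quadrature below the vacuum noise level.

This intermediate region is unavoidable in the scheme of Tarasov and Kocharovsky \cite{TK} (see also \cite{Koch}), where squeezing arises inside a multimode cavity from the interaction of photons with a condensed gas. The photons are entangled with unobserved atoms, so their state is mixed even at zero temperature. Reference~\cite{TK} expressed the photon-number probabilities of a pseudo-thermal state through hafnians and showed numerically, in a two-mode model, that the anomalous correlators can be large. Hardness was inferred by analogy with optical Gaussian boson sampling. No reduction was given, and the range of parameters in which hardness holds was left undetermined.

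Several rigorous results on noisy Gaussian states are close to this question. Deshpande \textit{et al.} \cite{Deshpande} proved \#P-hardness of computing probabilities to exponentially small additive error, for local, stochastic, detectable noise below a threshold. Go, Oh and Jeong \cite{Go} obtained conditional hardness of approximate sampling when logarithmically many photons are lost. Kuo \textit{et al.} \cite{Kuo} proved hardness of exact sampling from engineered Gaussian steady states under pure loss at a constant rate. They note that their construction can fail under exponentially weak incoherent pumping. Hardness at constant temperature is known for Gibbs states of specially built qubit Hamiltonians \cite{BCL,RW}. In the opposite direction, Lim \cite{Lim} showed that at any fixed loss, equally squeezed inputs to a Haar-random interferometer can be sampled efficiently with inverse-polynomial error. To our knowledge, no earlier hardness result extends all the way to the border at which the $P$ function becomes nonnegative.

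Here we reach that border, for worst-case, high-precision simulation. We show that any sub-vacuum noise suffices for hardness, and that a constant thermal occupation of all the remaining modes can be tolerated. For the cavity this gives an exact critical temperature.

We begin with the model, state the results, and derive the critical temperature from the covariance matrix. The hardness proof follows in four steps: heralding of small tensors from noisy light, joining them into networks, suppressing their errors, and reducing a counting problem to the outcome. We then solve the two-mode model of Ref.~\cite{TK}.

\customsec{A scalable family of cavity-QED systems}
is built from a fixed \textit{unit} with $s$ photon modes $\hat c_\mu$ and finitely many atomic modes $\hat A_j$. Its Hamiltonian has the general form derived in Ref.~\cite{TK} (we set $\hbar=k_B=1$):
\begin{equation}\label{unit}
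\hat H_0=\sum_{\mu,\nu}h_{\mu\nu}\hat c_\mu^\dagger\hat c_\nu+\hat H_{at}
+\sum_{\mu,j}\big(S_{\mu j}\hat c_\mu^\dagger\hat A_j+\tilde S_{\mu j}\hat c_\mu\hat A_j+\text{h.c.}\big).
\end{equation}
Here $\hat H_{at}$ is any quadratic atomic Hamiltonian, so condensate-mediated collisions are allowed. There are no photon--photon counter-rotating terms. We assume stability, meaning that $\hat H_0$ is a positive definite form in the quadratures. We call the unit \textit{real} if all coefficients are real and $\tilde S=S$, as happens when the condensate, pump and mode functions are real.

Take $k$ copies of the unit and add idle photon modes of energy $\Delta>0$, for a total of $m$ photon modes. The detectors resolve the modes $\hat a_\nu=\sum_\mu U_{\nu\mu}\hat c_\mu$, where $U$ is an $m\times m$ unitary. In terms of these modes, the Hamiltonian
\begin{equation}\label{family}
\hat H_U=\sum_{i=1}^k\hat H_0^{(i)}+\Delta\sum_{\mu>ks}\hat c_\mu^\dagger\hat c_\mu
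\end{equation}
again has the form (\ref{unit}), with $U$ entering the photon and coupling blocks. No external interferometer is involved, and the set of quasiparticle energies does not depend on $U$ or on the size.

We adopt the pseudo-thermal state $\propto e^{-\hat H_U/T}$ of Ref.~\cite{TK}. In the modes $\hat c_\mu$, the photon state is
\begin{equation}\label{state}
\rho^{\otimes k}\otimes\rho_{\bar n}^{\otimes(m-ks)}.
\end{equation}
Here $\rho$ is the photon state of one unit and $\rho_{\bar n}$ is thermal, with mean occupation $\bar n=1/(e^{\Delta/T}-1)$. Let $p(\mathbf n)$ be the probability of the counts $\mathbf n$ in the modes $\hat a_\nu$.

The physical parameters are fixed, efficiently computable numbers. The input of the computational problem consists of $k$ and $U$, with entries in $\mathbb Q[i]$. We call the problem \textit{easy} if a classical randomized algorithm samples $p$ within any total variation distance $\varepsilon_{\rm tv}$, in time polynomial in the input length and $\log(1/\varepsilon_{\rm tv})$. We call it \textit{hard} if the following two statements hold for each fixed $0<\theta<1$.
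\begin{enumerate}
\item[(H1)] Approximating $p(\mathbf n)$, for given $\mathbf n\in\{0,1\}^m$, within a factor $2^{m^{1-\theta}}$ is \#P-hard under polynomial-time Turing reductions.
\item[(H2)] Unless the polynomial hierarchy collapses, the problem is not easy, and no polynomial-time classical sampler reproduces these probabilities within that factor.
\end{enumerate}

\customsec{The photon covariance matrix of one unit}
decides between the two cases. Write $\hat c_\mu=(\hat x_\mu+i\hat p_\mu)/\sqrt2$. Let $\Gamma_{ph}$ be the symmetrized covariance matrix of the $2s$ photon quadratures, and put $G=\Gamma_{ph}-1/2$. This is the matrix of normal and anomalous correlators, written in the quadrature basis.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $\rho$ in Eq.~(\ref{state}) be any zero-mean Gaussian state. If $G\ge0$, the problem is easy for every $\bar n$. If $G$ has a negative eigenvalue, there is $\bar n_*>0$ such that the problem is hard for all $0\le\bar n\le\bar n_*$. The same $\bar n_*$ serves all Gaussian states in a neighborhood of $G$. Hardness holds already for unitaries with a bounded number of nonzero entries per row and column, taken from a fixed finite set.}

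\medskip\noindent\textbf{Theorem 2.} \textit{For a stable unit (\ref{unit}), let $T_c$ be the unique temperature at which the smallest eigenvalue of $G(T)$ vanishes, or $T_c=0$ if $G(0)\ge0$. The family (\ref{family}) has the following properties.}
\begin{enumerate}
\item[(i)] \textit{For $T\ge T_c$ it is easy, whatever the value of $\Delta$.}
\item[(ii)] \textit{For each $0\le T<T_c$ it is hard for all $\Delta$ above a constant $\Delta_*(T)$.}
\item[(iii)] \textit{If $T_c>0$, then for each prescribed $\Delta>0$ it is hard at all temperatures below a constant $T_1>0$.}
\item[(iv)] \textit{Always $T_c<\omega_{\max}/2$, where $\omega_{\max}$ is the largest eigenvalue of $h$. Every real unit with $S\ne0$ has $T_c>0$.}
\end{enumerate}
\textit{These statements hold with the same $T_c$ for any fixed, uniform, nonzero detection efficiency.}
\medskip

The first half of Theorem 1 is the known algorithm of Refs.~\cite{RLR,RRC}. If $G\ge0$, then $\rho$ is a mixture of coherent states $|\beta\ra$, where $(\mathrm{Re}\,\beta,\mathrm{Im}\,\beta)$ is Gaussian with covariance $G/2$. The idle modes are mixtures of the same kind. One draws all amplitudes and outputs independent Poisson counts with means $|(U\beta)_\nu|^2$. Polynomially many bits suffice, because the distance between two Poisson laws is at most the difference of their means. The new part of Theorem 1 is its second half. Before proving it, we deduce Theorem 2.

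Write $\hat H_0=\frac12\hat{\mathbf r}^\tp\mathsf H\,\hat{\mathbf r}+\text{const}$, where $\hat{\mathbf r}$ lists the photonic and atomic quadratures. Let $\mathsf R$ be the Bogoliubov transformation with $\mathsf R^\tp\mathsf H\mathsf R=\diag(E_j)$, where each quasiparticle energy occurs twice. The full covariance matrix is
\begin{equation}\label{cov}
\Gamma(T)=\mathsf R\,\diag\Big(\frac12\coth\frac{E_j}{2T}\Big)\mathsf R^\tp .
\end{equation}
It is continuous and strictly increasing in the matrix order for $T\ge0$. Hence the smallest eigenvalue of $G(T)$ is continuous and strictly increasing. Since $\coth z>1/z$ for $z>0$, we have $\Gamma>T\mathsf H^{-1}$. The Schur complement formula then gives
\begin{equation}
\Gamma_{ph}>T(\mathsf H^{-1})_{ph}\ge T(\mathsf H_{ph})^{-1}\ge T/\omega_{\max},
\end{equation}
because the photon block $\mathsf H_{ph}$ has the eigenvalues of $h$. Thus $T_c$ is well defined and is below $\omega_{\max}/2$.

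Parts (i) and (ii) now follow from Theorem 1, with $\Delta_*=T\ln(1+1/\bar n_*)$. Part (iii) follows from its neighborhood statement, since $G(T)\to G(0)$ and $\bar n\to0$ as $T\to0$. Uniform loss commutes with $U$ and multiplies $G$ and $\bar n$ by the efficiency, so it does not move $T_c$.

It remains to consider a real unit. Up to a constant, its Hamiltonian is $\frac12\hat{\mathbf p}^\tp K\hat{\mathbf p}+\frac12\hat{\mathbf x}^\tp V\hat{\mathbf x}$, with $K=h\oplus K_{at}>0$, $V_{11}=h$ and $V_{12}=2S$. The indices 1 and 2 label the photon and atom blocks. The ground state is $\exp(-\mathbf x^\tp\Phi\mathbf x/2)$, where $\Phi>0$ solves $\Phi K\Phi=V$, and its momentum covariance is $\Phi/2$. For an eigenvector $\mathbf e$ of $\Phi_{11}$ with eigenvalue $\phi$, the photon block of this equation gives
\begin{equation}
(1-\phi^2)\,\mathbf e^\tp h\,\mathbf e=(\Phi_{21}\mathbf e)^\tp K_{at}(\Phi_{21}\mathbf e).
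\end{equation}
If no eigenvalue $\phi$ were below 1, we would have $\Phi_{21}=0$ and hence $V_{12}=0$. So $S\neq0$ forces a negative eigenvalue of $G(0)$. This completes the deduction of Theorem 2.

\customsec{Two noisy units can herald any small symmetric tensor}
with arbitrary accuracy, provided that $G$ has a negative eigenvalue. To see this, consider the generating function of the Fock matrix elements, $F(\mathbf z,\mathbf z')=\la0|e^{\mathbf z\cdot\hat{\mathbf c}}\rho\,e^{\mathbf z'\cdot\hat{\mathbf c}^\dagger}|0\ra$. It is fixed by the Husimi function:
\begin{equation}
F(\beta^*,\beta)=e^{|\beta|^2}\la\beta|\rho|\beta\ra=F_0\exp\big[\xi^\tp G(1+G)^{-1}\xi\big],
\end{equation}
where $\xi=(\mathrm{Re}\,\beta,\mathrm{Im}\,\beta)$ and $F_0=\det(1+G)^{-1/2}$. Select the mode that contains a negative direction of $G$, and project the other $s-1$ modes on the vacuum. With a suitable phase of the selected mode, the generating function becomes
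\begin{equation}\label{by}
F(z,z')=F_0\exp\big[\tfrac b2(z^2+z'^2)+yzz'\big],\qquad b>y\ge0 .
\end{equation}
Indeed, $y$ is the ratio of the one-photon and vacuum probabilities. Also, $y-b$ is the minimum of the exponent over $z'=z^*$, $|z|=1$, which is negative.

Because $b>y\ge0$, we can write $F=F_0\,\E\,e^{zu+z'v}$, where $u,v$ are centered \textit{real} Gaussian variables with variances $b$ and covariance $y$. Their joint density $\varrho(u,v)$ is continuous and positive. This is a representation of the positive-$P$ kind \cite{DG}. It is the only consequence of nonclassicality that the proof uses.

Now mix the selected modes of two units with idle modes, taken for the moment to be in the vacuum. Let $L_{\nu1},L_{\nu2}$ be the coefficients of the selected modes in the output $\nu$. Put $\ell_\nu(\mathbf u)=L_{\nu1}u_1+L_{\nu2}u_2$. Differentiation of the generating function gives
\begin{equation}\label{moment}
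\la\mathbf n|\rho_{out}|\mathbf n'\ra=F_0^2\;\E\prod_\nu
\frac{\ell_\nu(\mathbf u)^{n_\nu}\,[\ell_\nu(\mathbf v)^*]^{n'_\nu}}{\sqrt{n_\nu!\,n'_\nu!}},
\end{equation}
where $(u_1,v_1)$ and $(u_2,v_2)$ are independent copies of $(u,v)$. Every two-column matrix $L$ of operator norm below 1 can be realized. One appends the two rows of $(1-L^\dagger L)^{1/2}$, completes the resulting orthonormal columns to a unitary, and requires zero counts in the two added outputs.

By a \textit{cell} we mean a unitary on two units and finitely many idle modes, together with prescribed counts 0 or 1 in all outputs except $d\le3$ \textit{ports}. For $x,x'\in\{0,1\}^d$, let $Y(x,x')$ be the matrix element of the unnormalized heralded state between the port occupations $2x$ and $2x'$. Thus a port stores a bit as zero or two photons. Let $|x|$ be the number of ones in $x$.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $t(x)=t_{|x|}$ be a nonzero symmetric tensor and let $\delta>0$. For every sufficiently small $\kappa>0$ there are a cell with entries in $\mathbb Q[i]$ and a number $\lambda>0$ such that}
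\begin{equation}\label{cell}
\sum_{x,x'}\Big|\frac{Y(x,x')}{\lambda\,\kappa^{|x|+|x'|}}-t(x)\,t(x')^*\Big|<\delta .
\end{equation}
\textit{The inequality persists for small $\bar n>0$ and under small changes of $G$.}
\medskip

The proof consists of three approximations. First, choose a bounded even function $\psi$ supported on $[-1,1]$, with $\int\psi(w)w^{2j}dw=t_j$ for $0\le j\le d$. An even polynomial restricted to this interval will do, since the Gram matrix of the monomials is invertible. Put $f_\sigma(u)=\sigma^{-1}\psi(u/\sigma)$. For $0\le j,l\le d$, as $\sigma\to0$,
\begin{equation}\label{narrow}
\frac{\E\big[f_\sigma(u)f_\sigma(v)^*u^{2j}v^{2l}\big]}{\sigma^{2j+2l}}
=\iint\psi(w)\psi(w')^*w^{2j}w'^{2l}\varrho(\sigma w,\sigma w')\,dw\,dw'
\;\longrightarrow\;\varrho(0,0)\,t_jt_l^* .
\end{equation}
The limit factorizes, so the mixedness has disappeared. Fix any $\sigma$ small enough for the desired accuracy, and set $\kappa=\sigma^2/(4\sqrt2)$.

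Second, replace $f_\sigma$ by an even polynomial $f$. Polynomials are dense in $L^4$ of a Gaussian measure, and taking the even part does not increase the error. By H\"older's inequality, the finitely many expectations in Eq.~(\ref{narrow}) then change arbitrarily little. Factorize $f(u)\propto\prod_{i=1}^{2q}(u-z_i)$.

Third, we turn $f$ into a product of homogeneous linear forms, using the second unit as an amplitude reference. Let $N$ be even and $r_N=\sqrt{N(b+y)}$. Give each port the form $u_1/2$. Add $N$ outputs with the form $g u_2$, and $2q$ outputs with the forms $g(u_1-z_iu_2/r_N)$. Require one photon in each added output. For small $g>0$ the matrix $L$ has norm below 1, and $g$ affects only $\lambda$. With $\zeta=u_2/r_N$, the product of the added forms is proportional to
\begin{equation}
u_2^N\,\zeta^{2q}f(u_1/\zeta),
\end{equation}
where $\zeta^{2q}f(u_1/\zeta)$ is a fixed polynomial in $u_1$ and $\zeta^2$.

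Put also $\zeta'=v_2/r_N$. The nonnegative weight $(u_2v_2)^N\varrho(u_2,v_2)$ that appears in Eq.~(\ref{moment}) is proportional to
\begin{equation}
\Big\{|\zeta\zeta'|\exp\Big[-\frac{\zeta^2+\zeta'^2}{2}-\frac{y\,(\zeta-\zeta')^2}{2(b-y)}\Big]\Big\}^N .
\end{equation}
The function in braces has Gaussian decay, and it attains its maximum $1/e$ only at points with $\zeta^2=\zeta'^2=1$. By Laplace's method, the normalized average of each monomial in $\zeta^2,\zeta'^2$ tends to 1 as $N\to\infty$. Hence, after division by a positive constant,
\begin{equation}
Y(x,x')\longrightarrow(4\sqrt2)^{-|x|-|x'|}\;\E\big[f(u)f(v)^*u^{2|x|}v^{2|x'|}\big].
\end{equation}
Together with Eq.~(\ref{narrow}), this gives Eq.~(\ref{cell}) for some finite $N$.

The cell is now a fixed finite system, and $Y$ depends continuously on its unitary, on $G$ and on $\bar n$. Unitaries over $\mathbb Q[i]$ are dense, as the Cayley transform shows. Since the inequality (\ref{cell}) is strict, Lemma 1 follows.

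Building a polynomial from displaced photon subtractions is a known way to engineer states from pure squeezed vacuum \cite{FGC}, and purification of squeezed light with a Fock-state filter was studied in Ref.~\cite{FGS}. Lemma 1 uses no pure resource and no external coherent beam.

\customsec{Cells combine into tensor networks}
through balanced beam splitters, in the manner of postselected teleportation \cite{Brod}. We use the tensors
\begin{equation}
Z(x_1,x_2,x_3)=[x_1=x_2=x_3],\quad X(x_1,x_2,x_3)=[x_1+x_2+x_3=0],\quad M_\pm(x)=e^{\pm i\pi x/4},
\end{equation}
familiar from the ZX calculus \cite{CD}. Bits are added modulo 2, and a bracket equals 1 if its condition holds and 0 otherwise. A \textit{network} $\cN$ is a directed multigraph without self-loops whose vertices carry these tensors. Its value $\val(\cN)$ is the product of the tensors, summed over the bits on all edges. The \textit{type} $\tau$ of a vertex records its tensor $t_\tau$ and the directions of its legs. There are finitely many types.

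Probabilities involve the doubled tensors $\hat t_\tau=t_\tau\otimes t_\tau^*$, whose indices run over $\Sigma_0=\{0,1\}^2$. Let $\|\cdot\|$ be the sum of the moduli of the entries of an array. This norm is submultiplicative under products and contractions. A \textit{$\delta$-realization} $B$ consists of a finite index set $\Sigma\supseteq\Sigma_0$ and of arrays $B_\tau$ over $\Sigma$ with
\begin{equation}
\|B_\tau-\hat t_\tau\|\le\delta,
\end{equation}
where $\hat t_\tau$ is extended by zeros. Denote by $\val_B(\cN)$ the contraction of these arrays.

To realize $\cN$ optically, take cells from Lemma 1 with a common $\kappa$. Place the appropriate cell at every vertex. On every edge, place a two-port cell for the tensor $[x_1=x_2]$. Join each pair of adjacent ports by the beam splitter
$\frac{1+i}{2}\big(\begin{smallmatrix}1&i\\ i&1\end{smallmatrix}\big)$, and require one photon in each of its outputs. This applies the bra $-(\la2,0|+\la0,2|)/\sqrt2$ to the two ports.

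Such a link forces the two bits to be opposite, both in the ket and in the bra. It therefore contributes the constant $\kappa^2/2$, whatever the bits are. The two inversions on an edge cancel. Absorbing each edge cell into the tail vertex of its edge, we obtain
\begin{equation}\label{optical}
p(\mathbf n)=\Lambda_0\,\val_B(\cN)
\end{equation}
for a pattern $\mathbf n\in\{0,1\}^m$ and an $O(\delta)$-realization $B$. The factor $\Lambda_0$ is a product of fixed positive constants, one for each cell and link. The number of modes is linear in the size of $\cN$. The unitary $U$ consists of two layers of fixed blocks, so it has the form required in Theorem 1.

\customsec{Suppression of a constant error}
is needed because $\bar n$, and therefore $\delta$, must not shrink with the size. We use concatenated error detection. The idea comes from the theory of postselected fault tolerance \cite{Knill,AGP}, which was applied to sampling hardness in Refs.~\cite{Fujii,Deshpande} and to tensor networks with depolarizing noise in Ref.~\cite{HWM}. Our errors may be coherent and need not preserve the trace, so we prove the required statement directly.

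\medskip\noindent\textbf{Lemma 2.} \textit{There are absolute constants $C\ge1$ and $\delta_0>0$, and a substitution $\cN\mapsto\cN'$ of fixed gadgets for vertices and edges, with the following property. For every $\delta$-realization $B$ with $0<\delta\le\delta_0$, there are a $C\delta^2$-realization $B'$ and numbers $\lambda_\tau$ with $|\lambda_\tau|\ge1/C$ such that, for all $\cN$,}
\begin{equation}\label{renorm}
\val_B(\cN')=\Big(\prod_{v\in\cN}\lambda_{\tau(v)}\Big)\val_{B'}(\cN).
\end{equation}

We encode a bit in four \cite{VGW}. Let $\cC=\{x\in\{0,1\}^4:x_1=x_2,\ x_3=x_4\}$, and call $x_1+x_3$ the logical value of a word. The code state $|\bar a\ra$ is the normalized sum of the two words of logical value $a$. Two facts will be used. A word of $\cC$ supported on at most one position is zero. For a fixed logical value, each coordinate takes the values 0 and 1 once each.

We construct a gadget for each tensor $t$, and a \textit{check} gadget for the identity tensor. They have the following properties.
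\begin{enumerate}
\item[(a)] If code states are attached to all encoded legs but one, the remaining leg carries the combination of code states prescribed by $t$, up to a fixed nonzero factor. The check is proportional to the projector on the code states.
\item[(b)] If one vertex is replaced by an arbitrary tensor (a \textit{fault}), and code states are attached to all encoded legs, the result is a scalar multiple of $t$.
\end{enumerate}
Edges inside gadgets are directed in any fixed way.

\textit{The gadgets for $Z$ and $X$} consist of four copies of the vertex, one for each position. Property (a) is immediate. Suppose the copy at position $i$ is faulty, and let $x,x',x''\in\cC$ be the words on the three legs. The other copies impose $x=x'=x''$, or $x+x'+x''=0$, outside position $i$. By the first fact, the relation holds at position $i$ too. By the second, the sum of the faulty tensor over these words is the same for all allowed logical values. This proves (b).

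\textit{The check} has four lines. Lines 1 and 2 pass through two $Z$ vertices whose third legs are joined, and so do lines 3 and 4. Each line $i$ then passes through an $X$ vertex that adds a bit $e_i$. Two further $Z$ vertices have the legs $(e_1,e_3,e)$ and $(e_2,e_4,e)$. This network annihilates strings outside $\cC$ and maps $|x\ra$ to $|x\ra+|x+1111\ra$ for $x\in\cC$. This proves (a).

For (b), let $x,x'\in\cC$ be the input and output. If the fault is on line $i$, the word $x+x'+(e,e,e,e)$ is supported on position $i$, so it vanishes. If the fault is at one of the last two vertices, then $(e_1,\dots,e_4)=x+x'$ lies in $\cC$, and the other vertex forces all $e_i$ to equal $e$. In both cases, the contributing assignments are those of the faultless check. The bits on the faulty vertex are functions of $e$ and of at most one coordinate of $x$. Their distribution is thus independent of the logical value, which proves (b).

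\textit{The gadgets for $M_\pm$} use the 15-to-1 distillation of Bravyi and Kitaev \cite{BK}, in the form
\begin{equation}\label{fifteen}
\sum_{w\in\{0,1\}^4}\ \prod_{l\in\{0,1\}^4\setminus\{0\}}M_\mp(a+l\cdot w)=16\,M_\pm(a).
\end{equation}
The number of ones among the 15 arguments is 0 or 8 for $a=0$, and 15 or 7 for $a=1$. So every term equals $M_\pm(a)$. Any vector is a combination of $M_\mp(x)$ and $(-1)^xM_\mp(x)$. Substituting the latter for one factor gives zero, since $\sum_w(-1)^{l\cdot w}=0$. Hence an arbitrary change of one factor only rescales Eq.~(\ref{fifteen}).

The left side of Eq.~(\ref{fifteen}) is a network with one open leg. Trees of $Z$ vertices copy $a$ and the bits of $w$, and trees of $X$ vertices form the sums. In this network, replace each $Z$ and $X$ by its gadget and each internal edge by a check. Follow each $M_\mp$ by an encoder, which is an $X$ vertex whose other two legs are duplicated by $Z$ vertices. The encoder maps $|a\ra$ to $\sqrt2\,|\bar a\ra$. The resulting gadget satisfies (a).

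A fault in an encoder, or in its $M_\mp$, is followed by an ideal check. It therefore amounts to changing one factor of Eq.~(\ref{fifteen}). A faulty $Z$ or $X$ gadget is surrounded by code states, and by (a) so is a faulty check. These faults only rescale the result. This proves (b) for $M_\pm$.

Now define $\cN'$ by replacing every vertex by its gadget and every edge by \textit{two} consecutive checks. Pass to doubled tensors, and divide each gadget by its fixed factor. Below, $O(\cdot)$ refers to the norm $\|\cdot\|$, with constants independent of $\Sigma$.

Expand a noisy gadget in the differences $B_\tau-\hat t_\tau$. In a first-order term with code states attached, every leg of the difference meets an ideal tensor or a code state. So only its entries over $\Sigma_0$ contribute. These form a sum of products of a ket tensor and a bra tensor, and (b) applies to each factor. Thus every such term is $\hat t_\tau$ times a scalar of size $O(\delta)$.

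It remains to control what passes between gadgets outside the code space. Let $\iota:\mathbb C^{\Sigma_0}\to\mathbb C^{\Sigma^4}$ be the doubled encoding, and put $P=\iota\iota^\tp$ and $Q=1-P$. Applying $Q$ to a leg increases the norm by at most a constant factor. A noisy check is $P+D$ with $D=O(\delta)$, so an edge carries $W=(P+D)^2$. The matrix $J=\iota^\tp W\iota$ is $1+O(\delta)$, and by (b) it is a scalar up to $O(\delta^2)$. Define
\begin{equation}
R=W-W\iota J^{-1}\iota^\tp W .
\end{equation}
Then $R\iota=0$ and $\iota^\tp R=0$, so $R=QRQ$. We have $QWQ=QD^2Q=O(\delta^2)$, while $QW\iota$ and $\iota^\tp WQ$ are $O(\delta)$. Hence $R=O(\delta^2)$.

We can therefore factor the edge exactly through the new index set $\Sigma'=\Sigma_0\sqcup\Sigma^4$:
\begin{equation}
W=W_{in}W_{out},\qquad
W_{out}=\begin{bmatrix}\iota^\tp W\\ \delta\,Q\end{bmatrix},\qquad
W_{in}=\begin{bmatrix}W\iota J^{-1}&\ R/\delta\end{bmatrix}.
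\end{equation}
Attach $W_{out}$ to the outgoing legs and $W_{in}$ to the incoming legs of each noisy vertex gadget. This gives an array over $\Sigma'$, whose blocks are of three kinds.

If two or more indices lie in $\Sigma^4$, the block is $O(\delta^2)$, since each such index brings a factor $O(\delta)$. If exactly one index lies in $\Sigma^4$, it brings a factor $O(\delta)$ and a projector $Q$ next to the gadget. By (a), this projector annihilates the zeroth-order term, so the block is again $O(\delta^2)$.

If all indices lie in $\Sigma_0$, the block is the gadget with two checks and a code state on every leg, multiplied by matrices $J^{-1}$. To first order there is one fault. The part that contains it is surrounded by code states, by (a), and so contributes a scalar, by (b). The block is therefore $\hat t_\tau$ times a scalar $1+O(\delta)$, plus $O(\delta^2)$.

Dividing the whole array by this scalar defines $B'_\tau$. Restoring the fixed factors, with those of each edge assigned to its tail, gives Eq.~(\ref{renorm}). This proves Lemma 2.

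\customsec{The reduction from a counting problem}
completes the proof of Theorem 1. It adapts the search argument of Aaronson and Arkhipov \cite{AA}. Let $\varphi$ be a Boolean formula in $n$ variables, with $N_\varphi$ satisfying assignments. For $0\le j\le2^n$,
\begin{equation}\label{gap}
\sum_{x=0}^{2^n-1}(-1)^{\varphi(x)}-\sum_{x=0}^{2^n-1}(-1)^{[x<j]}=2(j-N_\varphi).
\end{equation}
Apply Hadamard gates to $x$ and to one more qubit that selects the sum. Compute the sign reversibly, with $j$ supplied in an input register, and uncompute. Then apply the Hadamard gates again. Close the register of $j$ with $\la+|$ on each qubit, and close all other qubits with $\la0|$. The amplitude is proportional to $j-N_\varphi$.

This circuit can be written exactly with the gates $\mathrm H$, CNOT and $\Theta=\diag(1,e^{i\pi/4})$. Up to nonzero constants, all its elements are fixed networks. The gate $\Theta$ is a $Z$ vertex with $M_+$ on one leg. CNOT is a $Z$ vertex joined to an $X$ vertex. An $X$ vertex with $\Theta M_+=(1,i)$ on one leg is $1+i\sigma_x$, and $\mathrm H\propto\Theta^6(1+i\sigma_x)\Theta^6$. Finally, $|+\ra\propto\Theta M_-$, $|0\ra=\mathrm H|+\ra$ and $|1\ra=\mathrm H\Theta^4|+\ra$.

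For each bit $j_i$ of $j$, add a disconnected piece $\la+|1-j_i\ra$. The resulting networks $\cN_j$ have the same number of vertices of each type for all $j$. Their size $\mathcal L$ is polynomial in that of $\varphi$, and
\begin{equation}
\val(\cN_j)=\mu\,(j-N_\varphi),\qquad|\mu|\ge2^{-O(\mathcal L)},
\end{equation}
with $\mu$ independent of $j$.

Choose the cells once and for all, so that the realization in Eq.~(\ref{optical}) has error at most $\min\{\delta_0,1/(2C)\}$. By Lemma 1, this choice determines $\bar n_*>0$ and a neighborhood of $G$. Apply the substitution of Lemma 2 to $\cN_j$ a total of $r$ times, and realize the result optically.

By Eqs.~(\ref{optical}) and (\ref{renorm}), the probability $p_j$ of the prescribed pattern is proportional to $\val_{B^{(r)}}(\cN_j)$, where $B^{(r)}$ has error at most $2^{-2^r}$. Since $\|\hat t_\tau\|\le16$, replacing the arrays one at a time gives
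\begin{equation}
\big|\val_{B^{(r)}}(\cN_j)-|\val(\cN_j)|^2\big|\le\mathcal L\,17^{\mathcal L}\,2^{-2^r}.
\end{equation}
For $r=\log_2\mathcal L+O(1)$ this is at most $|\mu|^2/20$, and the optical system has polynomial size. The arrays $B^{(r)}$ enter only the analysis and are never computed. Taking moduli, we find
\begin{equation}\label{parabola}
p_j=\Lambda\big[(j-N_\varphi)^2+\varepsilon_j\big],\qquad|\varepsilon_j|\le1/20 .
\end{equation}
The factor $\Lambda$ is independent of $j$, because the numbers of vertices of each type are. It satisfies $\Lambda\ge2^{-\mathrm{poly}(\mathcal L)}$, since $\Lambda/|\mu|^2$ is a product of polynomially many factors bounded away from zero.

Suppose we can obtain numbers $q_j$ with
\begin{equation}\label{estimate}
\tfrac12\big[(j-N_\varphi)^2-\tfrac1{10}\big]\le q_j/\Lambda\le2\big[(j-N_\varphi)^2+\tfrac1{10}\big],
\end{equation}
and that $N_\varphi$ is known to lie between the integers $j<j'$. If $q_j\le q_{j'}$, then $(N_\varphi-j)^2\le4(j'-N_\varphi)^2+1/2$. By integrality, $N_\varphi-j\le2(j'-N_\varphi)$, which excludes the upper third of the interval. Otherwise the lower third is excluded in the same way. So $O(n)$ comparisons determine $N_\varphi$.

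An approximation of $p_j$ within a factor 2 satisfies Eq.~(\ref{estimate}). Given only the factor $2^{m^{1-\theta}}$, we apply the approximation to $l=\lceil m^{1/\theta}\rceil$ independent copies of the system and take the $l$-th root. This gives a factor of at most 2, since $(lm)^{1-\theta}\le l$. Thus (H1) holds.

For (H2), we use Stockmeyer's theorem \cite{Stockmeyer}: any output probability of a polynomial-time randomized algorithm can be approximated within a factor 2 in $\mathrm{BPP}^{\mathrm{NP}}$. Applied to a sampler with $\varepsilon_{\rm tv}=2^{-\mathrm{poly}(\mathcal L)}\le\Lambda/20$, it yields Eq.~(\ref{estimate}). Applied to a multiplicative sampler, it solves the problem in (H1) with a smaller $\theta$. In both cases $\mathrm P^{\#\mathrm P}\subseteq\mathrm{BPP}^{\mathrm{NP}}$. The polynomial hierarchy is contained in $\mathrm P^{\#\mathrm P}$ \cite{Toda}, so it collapses. Theorem 1 is proved.

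\customsec{The two-mode model}
of Ref.~\cite{TK} makes the critical temperature explicit. The unit has one photon mode of energy $\omega$ and one atomic mode of energy $\epsilon$, both including the dispersive shifts, with $S=\tilde S=\gamma\ne0$. It is stable for $\omega,\epsilon>0$ and $4\gamma^2<\omega\epsilon$.

Rescaling the coordinates to unit masses gives a potential matrix with diagonal entries $\omega^2,\epsilon^2$ and off-diagonal entry $2\gamma\sqrt{\omega\epsilon}$. The quasiparticle energies and the weights of the photon in them are
\begin{equation}
E_\pm^2=\tfrac12\Big[\omega^2+\epsilon^2\pm\sqrt{(\omega^2-\epsilon^2)^2+16\gamma^2\omega\epsilon}\,\Big],\qquad
w_\pm=\pm\frac{\omega^2-E_\mp^2}{E_+^2-E_-^2}.
\end{equation}
With $\eta=\la\hat c^\dagger\hat c\ra$ and $\alpha=\la\hat c\hat c\ra$, we have $G=\diag(\eta+\alpha,\eta-\alpha)$. Equation~(\ref{cov}) gives
\begin{equation}
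1+2(\eta+\alpha)=\sum_\pm w_\pm\frac{\omega}{E_\pm}\coth\frac{E_\pm}{2T},\qquad
1+2(\eta-\alpha)=\sum_\pm w_\pm\frac{E_\pm}{\omega}\coth\frac{E_\pm}{2T}.
\end{equation}
Since $\sum_\pm w_\pm E_\pm^2=\omega^2$, Jensen's inequality shows that the first sum always exceeds 1, and that the second is below 1 at $T=0$. Hence $T_c$ is the unique positive root of
\begin{equation}\label{Tc}
w_+E_+\coth\frac{E_+}{2T_c}+w_-E_-\coth\frac{E_-}{2T_c}=\omega .
\end{equation}

The border of hardness is thus $|\alpha|=\eta$. It lies below the level $\sqrt{\eta^2+\eta/2}$ that Ref.~\cite{TK} used to mark a visible suppression of odd counts. In particular, hardness requires no minimal coupling strength. For weak coupling, the second sum at $T=0$ is $1-2\gamma^2\epsilon/[\omega(\omega+\epsilon)^2]+O(\gamma^4)$. Balancing this deficit against the leading thermal term $2e^{-\omega/T}$ gives
\begin{equation}
T_c\simeq\frac{\omega}{\ln\big[\omega(\omega+\epsilon)^2/(\epsilon\gamma^2)\big]},\qquad\gamma\to0,
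\end{equation}
so $T_c$ decreases only logarithmically.

For $\epsilon\to\infty$ at fixed $\chi=\sqrt{1-4\gamma^2/(\omega\epsilon)}$, Eq.~(\ref{Tc}) becomes $\chi\coth(\chi\omega/2T_c)=1$. Its root tends to $\omega/2$ as $\chi\to0$, so the bound in Theorem 2(iv) cannot be improved. Equilibrium squeezing and its thermal destruction are known in Dicke-type models \cite{Shapiro,Sharma}. What Theorem 2 adds is that the squeezing temperature of the photons is a complexity threshold.

Finally, for $\Delta=\omega$ the family (\ref{family}) describes a fully degenerate cavity:
\begin{equation}\label{degenerate}
\hat H_U=\omega\sum_{\nu=1}^m\hat a_\nu^\dagger\hat a_\nu+\epsilon\sum_{j=1}^k\hat A_j^\dagger\hat A_j
+\gamma\sum_{\nu,j}\big(U_{\nu j}\hat a_\nu^\dagger+U_{\nu j}^*\hat a_\nu\big)\big(\hat A_j+\hat A_j^\dagger\big).
\end{equation}
It has no photon hopping and no atomic collisions, and in the hard instances each mode couples to a bounded number of others. By Theorem 2(iii), its photon statistics is hard below a positive temperature that does not depend on $m$.

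\customsec{Concluding remarks.}
We have proved the worst-case hardness anticipated in Ref.~\cite{TK} and located its boundary. Given sufficiently cold idle modes, the photon statistics is hard for $T<T_c$ and easy for $T\ge T_c$. Theorem 1 also applies to conventional Gaussian boson sampling with vacuum ancillas. There it shows that, unless the polynomial hierarchy collapses, nonnegativity of the input $P$ function is necessary as well as sufficient for efficient high-precision sampling with all interferometers.

The results have three limitations. First, they concern specially constructed couplings and exponentially rare outcomes. They do not establish hardness at constant or inverse-polynomial total variation error, and so they are consistent with the average-case algorithm of Ref.~\cite{Lim}. Second, $\bar n_*$ comes from a continuity argument and may be very small, especially near $T_c$. For the degenerate cavity (\ref{degenerate}), the interval between $T_1$ and $T_c$ remains open. Third, we have taken the effective Hamiltonian and the pseudo-thermal state as given. Finding trap and pump profiles that produce the required sparse couplings is a separate problem.

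\end{document}
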